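\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{cite}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{unlabeledthm}{Theorem}
\newtheorem{question}{Question}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\wt{\operatorname{wt}}

\title{\bf Positivity of formal group laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A power series $f(x)=x+\cdots$ determines a symmetric function $f(f^{-1}(x_1)+f^{-1}(x_2)+\cdots)$, its formal group law. For several combinatorial choices of $f$ this is a sum of chromatic symmetric functions of hypergraphs, and is known to be Schur-positive. We give positivity criteria for arbitrary $f$ in terms of the series $\phi=1/(f^{-1})'$. The law has nonnegative coefficients if and only if $\phi$ does, and it is $e$-positive whenever $\phi(x_1)\phi(x_2)\cdots$ is $F$-positive. The second condition holds for every P\'olya frequency series and for the independence polynomial of every graph. We also express the $e$-coefficients of every formal group law as a sum over plane trees.
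\end{abstract}

\section{Introduction}\label{sec:intro}

Let $f(x)=x+\cdots$ be a formal power series with real coefficients, and let $g(x)=\sum_{k\geq 1}g_kx^k$ be its compositional inverse. The \emph{formal group law} with \emph{logarithm} $g$ is
$$L=f(g(x_1)+g(x_2)+\cdots).$$
It is symmetric in the variables $x_1,x_2,\ldots$, and is characterized by the equation $g(L)=\sum_k g_kp_k$, where $p_k=x_1^k+x_2^k+\cdots$. We write $L_n$ for its homogeneous part of degree $n$. The basic example is the \emph{multiplicative law}, with $g(x)=\log(1+x)$. Here $L=\prod_i(1+x_i)-1$, so $L_n$ is the elementary symmetric function $e_n$.

We will consider four kinds of positivity. A symmetric series is \emph{monomial-positive} if its coefficients are nonnegative. It is \emph{$e$-positive}, \emph{Schur-positive} or \emph{$F$-positive} if each homogeneous part is a nonnegative combination of, respectively, the products $e_\lambda=e_{\lambda_1}e_{\lambda_2}\cdots$, the Schur functions $s_\lambda$, or the fundamental quasisymmetric functions
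$$F_S=\sum_{\substack{i_1\leq\cdots\leq i_n\\ i_j<i_{j+1}\text{ for } j\in S}}x_{i_1}\cdots x_{i_n},\qquad S\subseteq[n-1].$$
Each of these properties is preserved by sums and products, and
$$e\text{-positive}\ \Rightarrow\ \text{Schur-positive}\ \Rightarrow\ F\text{-positive}\ \Rightarrow\ \text{monomial-positive}.$$
Our reference for standard facts on symmetric functions is \cite[Chapter 7]{EC2}.

In \cite{FGLs,thesis}, Taylor showed that for a number of generating functions $f$ the law $L$ is a sum of chromatic symmetric functions of hypergraphs, and is therefore monomial-positive. This led him to study such hypergraphs in \cite{hypertrees}, where he proved that hypertrees with edges of prime size are $F$-positive and conjectured that linear interval hypergraphs are Schur-positive. Pawlowski \cite{pawlowski} proved that conjecture and deduced the Schur-positivity of a list of particular laws. Less is known in the $e$-basis. When $f(x)=x/(1-x)$, the law is the sum of the chromatic symmetric functions of all paths, which Stanley \cite{chromaticsymmetric} showed to be $e$-positive. Shareshian and Wachs \cite{SW} gave a $q$-analogue.

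All of these results depend on a coloring model for the law at hand. Our aim is to decide positivity directly from $f$. The criteria are stated in terms of
$$\phi(x)=\frac{1}{g'(x)}=1+\phi_1x+\phi_2x^2+\cdots.$$
Every series with constant term $1$ arises in this way from exactly one law, which we call \emph{the law of $\phi$}. The multiplicative law is the law of $1+x$, and the laws of Stanley and of Shareshian and Wachs are those of $(1+x)^2$ and $(1+x)(1+qx)$. We say that $\phi$ is a \emph{P\'olya frequency series} if every minor of the Toeplitz matrix $(\phi_{j-i})_{i,j\geq 0}$ is nonnegative, where $\phi_0=1$ and $\phi_k=0$ for $k<0$.

Our main result combines Theorems \ref{thm:monomial} and \ref{thm:epos} below.

\begin{unlabeledthm}
Let $L$ be the law of $\phi$.
\begin{enumerate}[(a)]
\item $L$ is monomial-positive if and only if $\phi_k\geq 0$ for all $k$.
\item If $\phi(x_1)\phi(x_2)\cdots$ is $F$-positive, then $L$ is $e$-positive. In particular, the law of every P\'olya frequency series is $e$-positive, and hence Schur-positive.
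\end{enumerate}
\end{unlabeledthm}

Thus the rather weak property of $F$-positivity, imposed on a product, gives the strongest of the four properties for the law. Besides P\'olya frequency series, part (b) applies to the independence polynomial of any graph and to the Hilbert series of any Koszul algebra. As far as we recall, it was Taylor who suggested the nonnegativity of $\phi$ and of its Toeplitz minors as conditions for the positivity of $L$. We have not been able to check the wording of his questions, and we claim no originality for the idea of considering these two conditions. We should also say that, unlike (a), our results on $e$-positivity and Schur-positivity are sufficient conditions and not characterizations.

In Section \ref{sec:two} we prove (a) by an induction in two variables. In Section \ref{sec:epos} we show that multiplying the coefficients of the logarithm by a suitable sequence preserves all four kinds of positivity, and we deduce (b). Section \ref{sec:comb} turns this proof into a formula for the $e$-coefficients. In Section \ref{sec:schur} we obtain further Schur-positive laws, and Section \ref{sec:end} lists some open questions.

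\section{The two-variable case}\label{sec:two}

Setting all but two variables equal to $0$ gives the series
$$L(x,y)=f(g(x)+g(y))=\sum_{a,b\geq 0}c_{a,b}\,x^ay^b.$$
We put $c_{a,b}=0$ if either index is negative. Clearly $c_{a,b}=c_{b,a}$ and $L(x,0)=x$. Differentiating $g(L(x,y))=g(x)+g(y)$ gives
\begin{align}\label{eq:invariance}
\phi(x)\frac{\partial L}{\partial x}=\phi(L)=\phi(y)\frac{\partial L}{\partial y}.
\end{align}
At $y=0$ the second equality says that
\begin{align}\label{eq:phicoeff}
c_{k,1}=\phi_k.
\end{align}
So the $\phi_k$ are among the coefficients of $L$. The next lemma shows that they control all the others.

\begin{lemma}\label{lemma:unimodal}
Suppose that $\phi_k\geq 0$ for all $k$. Then for all $a\geq b\geq 1$,
$$b\,c_{a,b}\geq (a+1)\,c_{a+1,b-1}\geq 0.$$
\end{lemma}

\begin{proof}
We use induction on $n=a+b$. Since $c_{m,0}\geq 0$, the inequalities in total degree $m$ imply that $c_{i,m-i}$ is a nonnegative, weakly increasing function of $\min(i,m-i)$. This is trivially so for $m\leq 1$, and we may assume it for all $m<n$.

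Comparing coefficients of $x^ay^{b-1}$ at the two ends of \eqref{eq:invariance}, we find
$$b\,c_{a,b}-(a+1)\,c_{a+1,b-1}=\sum_{k\geq 1}\phi_k\Big((a+1-k)\,c_{a+1-k,\,b-1}-(b-k)\,c_{a,\,b-k}\Big).$$
Both coefficients in the $k$th term have total degree $n-k$. If $k\geq b$, the subtracted product is zero and the other product is nonnegative. If $k<b$, then $a+1-k>b-k>0$ and
$$\min(a+1-k,\,b-1)\geq b-k=\min(a,\,b-k),$$
so $c_{a+1-k,b-1}\geq c_{a,b-k}\geq 0$. In both cases the term is nonnegative. This proves the first inequality in degree $n$. The second follows by starting from $c_{n,0}\geq 0$ and increasing $b$.
\end{proof}

\begin{thm}\label{thm:monomial}
The following are equivalent for the law $L$ of $\phi$.
\begin{enumerate}[(i)]
\item $\phi_k\geq 0$ for all $k$.
\item $L(x,y)$ is Schur-positive as a symmetric series in two variables.
\item $L(x,y)$ has nonnegative coefficients.
\item $L$ is monomial-positive.
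\end{enumerate}
\end{thm}

\begin{proof}
The coefficient of $s_{(a,b)}(x,y)$ in $L(x,y)$ is $c_{a,b}-c_{a+1,b-1}$, so (i) implies (ii) by Lemma \ref{lemma:unimodal}. Clearly (ii) implies (iii). The identity
$$L(x_1,\ldots,x_N)=L(L(x_1,\ldots,x_{N-1}),x_N)$$
shows by induction on $N$ that (iii) implies (iv). Finally, (iv) implies (i) by \eqref{eq:phicoeff}.
\end{proof}

\section{Proof of $e$-positivity}\label{sec:epos}

The law $L$ depends on the variables only through the single sum $\sum_i g(x_i)$. In any system of coordinates on the ring of symmetric functions, its partial derivatives are therefore explicit multiples of one another. We will see that in the right coordinates the multipliers have nonnegative coefficients.

Let $h=(h_0,h_1,h_2,\ldots)$ be a sequence with $h_0=1$. For a nonempty composition $\alpha=(\alpha_1,\ldots,\alpha_l)$, put
$$r_\alpha=\sum_\beta(-1)^{l-\ell(\beta)}h_{\beta_1}h_{\beta_2}\cdots,$$
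where $\beta$ runs over the compositions obtained from $\alpha$ by adding together adjacent parts, and $\ell(\beta)$ is the number of parts of $\beta$. If the $h_k$ are the complete homogeneous symmetric functions, then $r_\alpha$ is a \emph{ribbon Schur function}, that is, the skew Schur function of a border strip with row lengths $\alpha_i$. Splitting the defining sum according to whether the last part stays alone gives
\begin{align}\label{eq:ribbonproduct}
r_{(\alpha_1,\ldots,\alpha_l)}\,h_s=r_{(\alpha_1,\ldots,\alpha_l,s)}+r_{(\alpha_1,\ldots,\alpha_{l-1},\alpha_l+s)}\qquad(s\geq 1).
\end{align}
We call a real sequence $h$ \emph{ribbon-positive} if $r_\alpha\geq 0$ for every $\alpha$. The algebraic identities below hold equally well when the $h_k$ are indeterminates.

Let $\langle\,\cdot\,\rangle$ be the linear map that replaces $t^k$ by $h_k$ for each $k\geq 0$. We apply it only to series in which each monomial in the other variables is multiplied by a polynomial in $t$. The following is a form of a standard inversion formula for ribbons (compare \cite{gesselthesis,NCSF}), and we include the short proof.

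\begin{lemma}\label{lemma:ribbon}
Let $A=a_1t+a_2t^2+\cdots$, where the $a_k$ are indeterminates, and let $m\geq 1$. Then
$$\Big\langle\frac{t^m}{1+A}\Big\rangle=\Big\langle\frac{1}{1+A}\Big\rangle\sum_\alpha r_{(m,\alpha_1,\alpha_2,\ldots)}\,a_{\alpha_1}a_{\alpha_2}\cdots,$$
where the sum is over all compositions $\alpha$, including the empty one.
\end{lemma}

\begin{proof}
The left side is the sum of $(-1)^lh_{m+\delta_1+\cdots+\delta_l}\,a_{\delta_1}\cdots a_{\delta_l}$ over all compositions $\delta=(\delta_1,\ldots,\delta_l)$. Expand the first factor on the right in the same way, and group the terms of the product by concatenating the two compositions. It is then enough to show that for each $\delta$,
\begin{align}\label{eq:telescope}
\sum_{i=0}^l(-1)^{l-i}\,r_{(m,\delta_1,\ldots,\delta_i)}\,h_{\delta_{i+1}+\cdots+\delta_l}=(-1)^lh_{m+\delta_1+\cdots+\delta_l}.
\end{align}
Put $\delta_0=m$ and $v_i=r_{(\delta_0,\ldots,\delta_{i-1},\,\delta_i+\cdots+\delta_l)}$ for $0\leq i\leq l$. By \eqref{eq:ribbonproduct}, the $i$th term on the left of \eqref{eq:telescope} is $(-1)^{l-i}(v_{i+1}+v_i)$ when $i<l$. The last term is $v_l$. The sum telescopes to $(-1)^lv_0$, which is the right side.
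\end{proof}

Given a law $L$ with logarithm $g$, let $L^h$ be the law with logarithm
$$g^h(x)=\sum_{k\geq 1}h_{k-1}\,g_kx^k=\big\langle t^{-1}g(tx)\big\rangle.$$

\begin{thm}\label{thm:transfer}
Let $L$ be the law of $\phi$. There is a power series $P(u_1,u_2,\ldots)$ such that
$$L^h=P(L_1,L_2,\ldots),$$
and every coefficient of $P$ is a polynomial in the $\phi_k$ and the $r_\alpha$ with nonnegative rational coefficients.

Consequently, if $h$ is ribbon-positive and $L$ has one of the four positivity properties, then $L^h$ has the same property. When $\phi$ is a series in $x^d$, it is enough to assume $r_\alpha\geq 0$ for those $\alpha$ whose parts are all divisible by $d$.
\end{thm}

\begin{proof}
Give $u_n$ degree $n$, and let $U=u_1t+u_2t^2+\cdots$. The coefficient of $t^n$ in $g(U)$ is a homogeneous polynomial of degree $n$. Hence there is a unique series $P$ without constant term such that
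\begin{align}\label{eq:defP}
g^h(P)=\big\langle t^{-1}g(U)\big\rangle.
\end{align}
The substitution $u_n=L_n$ turns $U$ into $L(tx_1,tx_2,\ldots)$, and so turns $g(U)$ into $\sum_kg_kp_kt^k$. The right side of \eqref{eq:defP} becomes $\sum_kh_{k-1}g_kp_k$, which shows that $P(L_1,L_2,\ldots)=L^h$. If we instead set $u_2=u_3=\cdots=0$, the right side becomes $g^h(u_1)$. Thus
\begin{align}\label{eq:initial}
P(u_1,0,0,\ldots)=u_1.
\end{align}

Write $\partial_b=\partial/\partial u_b$. Differentiating \eqref{eq:defP} gives
$$(g^h)'(P)\,\partial_bP=\Big\langle\frac{t^{b-1}}{\phi(U)}\Big\rangle\qquad(b\geq 1).$$
Now $\phi(U)=1+a_1t+a_2t^2+\cdots$, where $a_k$ is homogeneous of degree $k$ in the $u_n$ and is a polynomial with nonnegative integer coefficients in the $u_n$ and $\phi_n$. The factor $(g^h)'(P)$ has constant term $1$, so it is invertible. Comparing the equations for $b$ and for $1$ by means of Lemma \ref{lemma:ribbon}, we obtain
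\begin{align}\label{eq:pde}
\partial_bP=\rho_b\,\partial_1P\quad(b\geq 2),\qquad\text{where}\quad\rho_b=\sum_\alpha r_{(b-1,\alpha_1,\alpha_2,\ldots)}\,a_{\alpha_1}a_{\alpha_2}\cdots.
\end{align}

We can now prove the claim about the coefficient of a monomial $\mathbf u$ in $P$, by induction on its degree $n$. If $\mathbf u$ is a power of $u_1$, the coefficient is $0$ or $1$ by \eqref{eq:initial}. Otherwise some $u_b$ with $b\geq 2$ occurs in $\mathbf u$, with exponent $m\geq 1$ say. By \eqref{eq:pde}, $m$ times the coefficient of $\mathbf u$ in $P$ equals the coefficient of $\mathbf u/u_b$ in $\rho_b\,\partial_1P$. The latter is a sum of products of a positive integer, a coefficient of $\rho_b$, and a coefficient of $P$ of degree at most $n-b+1<n$. This completes the induction.

If $L$ has any of the four properties, then $\phi_k\geq 0$ by \eqref{eq:phicoeff}. So when $h$ is ribbon-positive, each homogeneous part of $L^h$ is a polynomial in $L_1,L_2,\ldots$ with nonnegative coefficients, and it inherits the property.

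Finally, suppose that $\phi$ is a series in $x^d$. Then $g(x)/x$ and $f(x)/x$ are also series in $x^d$, so $L_n=0$ unless $n\equiv 1\pmod d$. We may set $u_n=0$ for all other $n$. Then $a_k=0$ unless $d$ divides $k$, and \eqref{eq:pde} is used only when $d$ divides $b-1$. Hence every $\alpha$ whose ribbon occurs has all its parts divisible by $d$.
\end{proof}

Every formal group law has the form $L^h$ with $L$ the multiplicative law. Indeed, if $g(x)=\log(1+x)$ then $(g^h)'(x)=\sum_k(-1)^kh_kx^k$, so we obtain the law of a given series $\phi$ by taking
\begin{align}\label{eq:hphi}
\sum_{k\geq 0}h_kx^k=\frac{1}{\phi(-x)}.
\end{align}
It remains to translate ribbon-positivity into a condition on $\phi$.

\begin{lemma}\label{lemma:dictionary}
Let $h$ and $\phi$ be related by \eqref{eq:hphi}. Then $h$ is ribbon-positive if and only if $\phi(x_1)\phi(x_2)\cdots$ is $F$-positive. This holds whenever $\phi$ is a P\'olya frequency series.
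\end{lemma}

\begin{proof}
Let $\theta$ be the homomorphism from the ring of symmetric functions to $\R$ with $\theta(e_k)=\phi_k$. By \eqref{eq:hphi} it sends the $k$th complete homogeneous function to $h_k$, so it sends the ribbon Schur functions to the numbers $r_\alpha$.

For $T=\{t_1<\cdots<t_k\}\subseteq[n-1]$, write $\phi_T=\phi_{t_1}\phi_{t_2-t_1}\cdots\phi_{n-t_k}$. The degree $n$ part of $\prod_i\phi(x_i)$ is $\sum_T\phi_TM_T$, where the $M_T$ are the monomial quasisymmetric functions. Since $F_S=\sum_{T\supseteq S}M_T$, the coefficient of $F_S$ is
\begin{align}\label{eq:Fcoeff}
\sum_{T\subseteq S}(-1)^{|S\setminus T|}\phi_T.
\end{align}
This is the image under $\theta\omega$ of the ribbon Schur function indexed by $S$, where $\omega$ is the usual involution. As $\omega$ transposes skew shapes, it permutes the ribbon Schur functions, and the first statement follows. For the second, the dual Jacobi--Trudi identity expresses the image under $\theta$ of any skew Schur function as a minor of $(\phi_{j-i})$.
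\end{proof}

\begin{thm}\label{thm:epos}
If $\phi(x_1)\phi(x_2)\cdots$ is $F$-positive, then the law of $\phi$ is $e$-positive.
\end{thm}

\begin{proof}
The sequence $h$ in \eqref{eq:hphi} is ribbon-positive by Lemma \ref{lemma:dictionary}. Apply Theorem \ref{thm:transfer} to the multiplicative law $e_1+e_2+\cdots$.
\end{proof}

The hypothesis is met by several familiar classes of series. Recall that a stationary $\{0,1\}$-valued process $Z_1,Z_2,\ldots$ is \emph{one-dependent} if, for each $i$, the variables before $Z_i$ are independent of those after it.

\begin{corollary}\label{cor:classes}
The law of $\phi$ is $e$-positive in each of the following cases.
\begin{enumerate}[(i)]
\item $\phi$ is a P\'olya frequency series; for example, $\phi=e^{cx}\prod_i(1+y_ix)/\prod_i(1-z_ix)$ with finitely many parameters $c,y_i,z_i\geq 0$.
\item $\phi_k$ is the number of independent sets of size $k$ in a finite graph $G$.
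\item $\phi_k=\Pr(Z_1=\cdots=Z_{k-1}=1)$ for $k\geq 1$, where $Z$ is a stationary one-dependent process.
\item $\phi$ is the Hilbert series of a finitely generated Koszul algebra.
\end{enumerate}
\end{corollary}

\begin{proof}
Case (i) is covered by Lemma \ref{lemma:dictionary}.

For (ii) we use an observation of Stanley \cite{hypersymmetric}. A term of $\prod_i\phi(x_i)$ is a choice of an independent set for each color $i$, and so assigns a finite set of colors to each vertex $v$. Sorting the terms by the sizes $m_v$ of these sets gives
$$\prod_i\phi(x_i)=\sum_{\mathbf m}\frac{X_{G[\mathbf m]}}{\prod_vm_v!},$$
where $G[\mathbf m]$ is obtained by blowing up each vertex $v$ into a clique of size $m_v$, and $X$ denotes the chromatic symmetric function. The chromatic symmetric function of every graph is $F$-positive \cite{chromaticsymmetric}.

In case (iii), inclusion--exclusion shows that \eqref{eq:Fcoeff} is the probability that the zeros of $Z_1,\ldots,Z_{n-1}$ occur exactly at the positions in $S$; see \cite[Theorem 4.1]{BDF}.

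For (iv), Polishchuk and Positselski \cite[Chapter 7]{PP} (see also \cite[Section 4]{BDF}) proved that if $B$ is a Koszul algebra with $B_1\neq 0$, then the numbers $\dim B_k/(\dim B_1)^k$ have the form in (iii). Rescaling $x$ by a positive constant does not affect the hypothesis of Theorem \ref{thm:epos}. If $B_1=0$ then $\phi=1$ and $L=e_1$.
\end{proof}

The claw has independence polynomial $1+4x+3x^2+x^3$, whose discriminant is $-31$. A polynomial with nonreal zeros is not a P\'olya frequency series, by the theorem of Aissen, Schoenberg and Whitney \cite{ASW}. So the P\'olya frequency condition is not necessary for $e$-positivity.

\section{Combinatorial interpretation}\label{sec:comb}

In this section $L$ is the law of an arbitrary series $\phi$, and the $r_\alpha$ are formed from the sequence $h$ in \eqref{eq:hphi}. We solve the equations \eqref{eq:pde} explicitly.

Fix a partition $\lambda=(\lambda_1,\ldots,\lambda_\ell)$. Let $T$ be a rooted tree on the vertex set $[\ell]$ in which the children of each vertex are linearly ordered. Call a vertex $i$ \emph{active} if $\lambda_i\geq 2$ and $i$ is either the root or smaller than its parent. We say that $T$ is a \emph{$\lambda$-tree} if only active vertices have children. An active vertex $i$ with children $c_1,\ldots,c_s$, where $s\geq 0$, is given the weight
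$$r_{(\lambda_i-1,\,\delta_1,\ldots,\delta_s)},\qquad\text{where}\quad\delta_j=\begin{cases}\lambda_{c_j}&\text{if }c_j>i,\\ 1&\text{if }c_j<i.\end{cases}$$
Let $\wt(T)$ be the product of the weights of the active vertices.

For example, there are two $(2,2)$-trees. In the tree rooted at $1$ only the root is active, and the weight is $r_{(1,2)}$. In the tree rooted at $2$ both vertices are active, and the weight is $r_{(1)}r_{(1,1)}$.

\begin{thm}\label{thm:trees}
Let $m_k$ be the number of parts of $\lambda$ equal to $k$. The coefficient of $e_\lambda$ in $L$ is
$$\frac{1}{m_1!\,m_2!\cdots}\sum_T\wt(T),$$
where the sum is over all $\lambda$-trees $T$.
\end{thm}

\begin{proof}
Let $P$ be the series that Theorem \ref{thm:transfer} attaches to the multiplicative law and $h$, so that $L=P(e_1,e_2,\ldots)$. For the multiplicative law we have $a_k=u_k$ in \eqref{eq:pde}. Let $M(b_1,\ldots,b_k)$ be the constant term of $\partial_{b_1}\cdots\partial_{b_k}P$. This is symmetric in its arguments, and we must show that $M(\lambda_1,\ldots,\lambda_\ell)=\sum_T\wt(T)$.

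By \eqref{eq:initial}, $M(1)=1$, while $M(1,\ldots,1)=0$ if there are two or more arguments. For $b\geq 2$, applying the product rule to \eqref{eq:pde} gives
\begin{align}\label{eq:recursion}
M(b,b_1,\ldots,b_k)=\sum_{(c_1,\ldots,c_s)}r_{(b-1,\,b_{c_1},\ldots,b_{c_s})}\,M\big(1,\ (b_c)_{c\notin\{c_1,\ldots,c_s\}}\big),
\end{align}
where the sum is over all lists, possibly empty, of distinct elements of $[k]$.

We apply \eqref{eq:recursion} repeatedly, recording our choices in a forest whose roots carry the arguments of $M$ as labels. Begin with $\ell$ isolated roots, with $i$ labeled $\lambda_i$, and carry out steps $i=1,\ldots,\ell$ in turn. If $\lambda_i=1$ or $i$ is no longer a root, step $i$ does nothing. Otherwise we apply \eqref{eq:recursion} with $b=\lambda_i$: we choose a list of other roots, make them the children of $i$ in that order, record the ribbon factor, and change the label of $i$ to $1$. At step $i$ every root $c<i$ has label $1$ and every root $c>i$ has label $\lambda_c$, so the factor recorded is the weight defined above.

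After the last step all roots have label $1$. Hence $M(\lambda_1,\ldots,\lambda_\ell)$ is the sum, over the runs that end with a single tree, of the product of the recorded factors. In such a run a vertex $i$ is still a root at step $i$ exactly when it is the final root or its parent is larger than $i$. So the steps that do something are those of the active vertices, and the result is a $\lambda$-tree.

Conversely, let $T$ be a $\lambda$-tree, and let each active vertex choose its list of children in $T$ at its own step. An active vertex is then still a root at that step, and so are its children. An inactive vertex $i$ with $\lambda_i\geq 2$ has already been attached to its smaller parent. Thus these choices form a run, and it is the only run that produces $T$.
\end{proof}

The first few terms are
\begin{align*}
L={}&e_1+r_{(1)}e_2+r_{(2)}e_3+r_{(1,1)}e_{21}\\
&+r_{(3)}e_4+r_{(2,1)}e_{31}+\tfrac12\big(r_{(1,2)}+r_{(1)}r_{(1,1)}\big)e_{22}+r_{(1,1,1)}e_{211}+\cdots.
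\end{align*}
When $\phi=e^x$, so that $L=-\log\big(1-\sum_i(1-e^{-x_i})\big)$, the number $r_\alpha$ is the probability that a random permutation has increasing runs of lengths $\alpha_1,\alpha_2,\ldots$. When $\phi$ is a polynomial, we get the following refinement of $e$-positivity.

\begin{corollary}\label{cor:unimodal}
Let $\phi=\prod_{i=0}^d(1+y_ix)$ and let $\lambda$ be a partition of $n$. The coefficient of $e_\lambda$ in $L$ is a Schur-positive symmetric polynomial of degree $n-1$ in $y_0,\ldots,y_d$. If $y_i=q^i$, it is a polynomial in $q$ whose coefficients are nonnegative, unimodal, and symmetric about $d(n-1)/2$.
\end{corollary}

\begin{proof}
Here each $r_\alpha$ is a skew Schur polynomial in the $y_i$, so $\wt(T)$ is Schur-positive. Its degree is $n-1$, since the root contributes one less than its part and every other vertex contributes its part. For each $\mu$, the polynomial $s_\mu(1,q,\ldots,q^d)$ has nonnegative unimodal coefficients, symmetric about $d|\mu|/2$ \cite[Section I.8, Example 4]{macdonald}.
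\end{proof}

The case $d=1$ is the $e$-positivity and $e$-unimodality of the chromatic quasisymmetric functions of paths \cite{SW}.

Theorem \ref{thm:trees} also gives necessary conditions. For $a\geq 2$ the coefficient of $e_{(a,1^b)}$ is $r_{(a-1,1^b)}$, so all of these ribbons must be nonnegative if $L$ is $e$-positive. For $\phi=(1+y_0x)(1+y_1x)$ with real coefficients this forces $y_0,y_1\geq 0$. Indeed, we need $y_0+y_1\geq 0$ and $y_0y_1\geq 0$, and if $y_0,y_1$ are not real then $r_{(k)}=(y_0^{k+1}-y_1^{k+1})/(y_0-y_1)$ is negative for some $k$. So Theorem \ref{thm:epos} is sharp when $\phi$ is quadratic.

\section{Schur-positivity}\label{sec:schur}

Many Schur-positive laws are not $e$-positive. We reach some of them by showing that Schur-positivity survives any decrease in the coefficients of the logarithm. The only input is the Schur-positivity of $p_1^k-p_k$, the chromatic symmetric function of a single hyperedge, which was noted in \cite{hypertrees}. It holds because the coefficient of $s_\mu$ is $\chi^\mu(1)-\chi^\mu(\sigma)\geq 0$, where $\sigma$ is a $k$-cycle.

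\begin{thm}\label{thm:lowering}
Let $L$ and $\tilde L$ be laws with logarithms $g$ and $\tilde g=g-\sum_{k\geq 2}b_kx^k$, where all $b_k\geq 0$. If $L$ is Schur-positive, then so are $\tilde L-L$ and $\tilde L$. The same holds for $F$-positivity.
\end{thm}

\begin{proof}
The equation $\tilde g(\tilde L)=\sum_k\tilde g_kp_k$ can be written as
$$g(\tilde L)=g(L)+W,\qquad\text{where}\quad W=\sum_{k\geq 2}b_k\big(\tilde L^k-p_k\big).$$
Let $f=g^{-1}$ and $\phi=1/g'$, and put $d_m(x)=f^{(m)}(g(x))$. Then $d_0=x$ and $d_{m+1}=\phi\,d_m'$. Since $\phi$ has nonnegative coefficients by \eqref{eq:phicoeff}, so does every $d_m$. By Taylor's formula,
\begin{align}\label{eq:taylor}
\tilde L-L=f(g(L)+W)-f(g(L))=\sum_{m\geq 1}d_m(L)\,\frac{W^m}{m!}.
\end{align}

We have $\tilde L_1=L_1=p_1$. Let $n\geq 2$, and suppose inductively that $\tilde L_1,\ldots,\tilde L_{n-1}$ are Schur-positive. For $k\geq 2$, write
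$$\tilde L^k-p_k=(\tilde L^k-p_1^k)+(p_1^k-p_k).$$
In degrees at most $n$, the first summand is a polynomial in $\tilde L_1,\ldots,\tilde L_{n-1}$ with nonnegative coefficients. Hence $W$ is Schur-positive in degrees at most $n$. By \eqref{eq:taylor}, $\tilde L_n-L_n$ is Schur-positive, and therefore so is $\tilde L_n$. The same argument applies to $F$-positivity.
\end{proof}

\begin{corollary}\label{cor:schur}
Let $\psi$ be a series with constant term $1$ such that $\psi(x_1)\psi(x_2)\cdots$ is $F$-positive, and let $\phi(x)$ be either $\psi(x)$ or $\psi(x^2)$. Then every law whose logarithm is coefficientwise at most $\int_0^xds/\phi(s)$ is Schur-positive.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:lowering} it is enough to treat the law of $\phi$ itself. For $\phi=\psi$ this is Theorem \ref{thm:epos}.

For the other case, first consider the law of $1+x^2$, namely
$$L=\tan\Big(\sum_i\arctan x_i\Big)=\frac{e_1-e_3+e_5-\cdots}{1-e_2+e_4-\cdots}.$$
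Lemma \ref{lemma:ribbon}, with $h_k=e_k$, $m=1$ and $A=t^2$, shows that $L$ is the sum of the images under $\omega$ of the ribbon Schur functions indexed by $(1),(1,2),(1,2,2),\ldots$. So $L$ is Schur-positive. Now define a real sequence $h$ by $\sum_kh_{2k}x^k=1/\psi(-x)$ and $h_{2k+1}=0$. Then $L^h$ is the law of $\psi(x^2)$. By Lemma \ref{lemma:dictionary} applied to $\psi$, we have $r_\alpha\geq 0$ whenever all parts of $\alpha$ are even. Theorem \ref{thm:transfer} with $d=2$ finishes the proof.
\end{proof}

This gives short proofs for laws of the kind treated in \cite{FGLs,pawlowski}, with no need for a coloring model. If $f$ counts plane trees by leaves, with a weight $b_k\geq 0$ for each vertex having $k\geq 2$ children, then $f^{-1}(x)=x-\sum_kb_kx^k$, and we may take $\psi=1$. If $f(x)=\sum_{n\geq 1}n!\,x^n$, then by \cite{AAK}
$$f^{-1}(x)=x-\frac{2x^2}{1+x}-\sum_{n\geq 4}b_nx^n,$$
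where $b_n$ is the number of simple permutations of length $n$. The logarithm $x-2x^2/(1+x)$ corresponds under \eqref{eq:hphi} to $h_k=2(k+1)$ for $k\geq 1$. This counts the words of length $k$ in the letters $1,2,1',2'$ that are weakly increasing and either all primed or all unprimed. By inclusion--exclusion, $r_\alpha$ counts the words whose maximal runs of this kind have lengths $\alpha_1,\alpha_2,\ldots$, so $h$ is ribbon-positive. The law with logarithm $x-2x^2/(1+x)$ is therefore $e$-positive, and the law associated to permutations is Schur-positive.

\section{Suggestions for future work}\label{sec:end}

It would be desirable to have a characterization of Schur-positive laws as simple as Theorem \ref{thm:monomial}. Nonnegativity of $\phi$ takes care of all shapes with at most two rows, but it is not enough in general. The coefficient of $s_{(1^n)}$ in $L$ is the coefficient of $x^n$ in $(\omega L)(x,0,0,\ldots)$, and since $\omega p_k=(-1)^{k-1}p_k$ this series is
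$$j(x)=f(-g(-x)).$$
For $\phi=1+x^2+x^3$ one finds $j(x)=x+\frac12x^4-\frac16x^6+\cdots$. We know of no further obstruction.

\begin{question}
Is the law of $\phi$ Schur-positive whenever both $\phi$ and $j$ have nonnegative coefficients?
\end{question}

Our methods do not settle even the case $\phi=1+x^k$ with $k\geq 3$. The corresponding question for $F$-positivity also seems to be open.

For $e$-positivity, we saw in Section \ref{sec:comb} that the ribbons of hook shape must be nonnegative. The other ribbons enter Theorem \ref{thm:trees} only in combination, so there may be room to weaken the hypothesis of Theorem \ref{thm:epos}.

\begin{question}
Is there an $e$-positive law for which $\phi(x_1)\phi(x_2)\cdots$ is not $F$-positive?
\end{question}

Finally, when $\phi$ is the Hilbert series of a Koszul algebra, the sums in Theorem \ref{thm:trees} are nonnegative integers. It would be interesting to realize them as the dimensions of vector spaces attached functorially to the algebra. For an exterior algebra, this should explain the Schur-positivity in Corollary \ref{cor:unimodal}.

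\end{document}
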